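\documentclass[12pt,a4paper,fleqn]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Li}{{\rm Li}}

\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the Liouville principle for polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hebisch's Liouville principle for the
dilogarithm.  The same proof establishes the principle for
polylogarithms of every order.
\end{abstract}

\section{Introduction}

A Liouville principle says that an integral which can be written in
finite terms can be written in a very restricted way.  The model is
Liouville's theorem (see \cite{Ros}): if an element $f$ of a
differential field $F$ has an elementary integral, then
$$
f = Dv + \sum c_i\frac{Du_i}{u_i}
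$$
with $v$, the $u_i$ and the constants $c_i$ all algebraic over $F$.
Thus neither new exponentials nor nested new logarithms can help.

We consider the same question when polylogarithms are admitted.
Baddoura \cite{Bad06} answered it for the dilogarithm and towers of
transcendental extensions.  Kaur and Srinivasan \cite{KaSri},
\cite{KaSri2} simplified his proof and generalized his result, still
for transcendental towers.  Hebisch \cite{Heb} proved the principle
for the dilogarithm with algebraic extensions allowed.  He removes
exponentials from the tower by an independence lemma for logarithmic
derivatives, and removes primitives by a tensor form of Baddoura's
dilogarithm identity.  The first step works for all polylogarithms.
The second was left open beyond the dilogarithm.

Here we prove Hebisch's theorem without either tool.  The order of the
polylogarithms plays no role in our argument, so we obtain the
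principle for all orders (Theorem \ref{main}); above order two this
seems to be new.  Beyond basic algebra, the only result we quote is the
Newton--Puiseux theorem.  In particular we use neither Liouville's
theorem nor a reduction to towers without new constants.

Instead of carrying a formula for $f$ down the tower, we carry a ring
up.  Suppose a ring $A$ contains the logarithms and polylogarithms of
all elements of one field of the tower.  Then the Puiseux series over
$A$ contain those of the next field, and an element of $A$ which has
an integral among the series already has one in $A$.  Expansion in
fractional powers of the last transcendental is an old method of
Liouville and Ritt (see \cite{Ritt}, \cite{Kho}).  Christopher and
Walcher \cite{ChWa} combine it with the series for $\log(1+x)$ to study
elementary first integrals.  What we add is the choice of the
coefficient ring, which makes identities between polylogarithms of
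different factors unnecessary.

\section{Setup and preliminaries}

All rings are commutative and contain ${\mathbb Q}$.  The derivation of
a differential ring $A$ is denoted by $D$, and $DA$ is the set of
derivatives of elements of $A$.  A {\em logarithm} of a unit $h$ is any
element $\lambda$ with $D\lambda = Dh/h$.  If $1-h$ is also a unit, we
put
$$
\omega_k(h,\lambda) = \frac{D(1-h)}{1-h}\,\lambda^k
 = \frac{Dh}{h-1}\,\lambda^k, \qquad k\geq 0.
$$
The polylogarithms $\Li_j(X) = \sum_{n\geq 1}X^n/n^j$ satisfy
$\Li_1' = 1/(1-X)$ and $X\Li_{j+1}' = \Li_j$.  Hence, whenever $h$ can
be substituted in these series and the chain rule holds, we have
\begin{equation}\label{li}
\omega_k(h,\lambda) =
D\sum_{j=0}^k (-1)^{j+1}\frac{k!}{(k-j)!}\,\lambda^{k-j}\Li_{j+1}(h),
\end{equation}
because the derivative of the sum telescopes.  So an integral of
$\omega_k$ takes the place of $\Li_{k+1}$.

Fix an integer $m\geq 0$ for the whole paper.  Let
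$L = F(\theta_1,\dots,\theta_n)$ be a differential field extension of
$F$ and put $F_i = F(\theta_1,\dots,\theta_i)$.  We call $L$ an
{\em $m$-polylogarithmic extension} of $F$ if every $\theta_i$ is of one
of four kinds:
\begin{enumerate}
\item $\theta_i$ is algebraic over $F_{i-1}$;
\item $D\theta_i/\theta_i = Du$ with $u\in F_{i-1}$;
\item $D\theta_i = Du/u$ with $u\in F_{i-1}-\{0\}$;
\item $D\theta_i = \omega_k(u,v)$, where $1\leq k\leq m$,
$u\in F_{i-1}-\{0,1\}$ and $v\in F_{i-1}$ is a logarithm of $u$.
\end{enumerate}
Nothing is assumed about the constants of $F$ or $L$.  For $m=0$ these
are the elementary extensions and for $m=1$ the dilogarithmic ones.
(In \cite{Heb} the fourth clause is printed with no bound on $k$, but
the main theorem and its proof there concern $k=1$.)

Let $A$ be a differential ring containing a differential field $F$.  We
say that $A$ {\em has polylogarithms of $F$} if every nonzero $h\in F$
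has a logarithm $\lambda\in A$ which, when $h\neq 1$, satisfies
$$
\omega_k(h,\lambda)\in DA \qquad\mbox{for } 1\leq k\leq m.
$$
Then every logarithm of $h$ in $A$ satisfies this condition.  Indeed,
it has the form $\lambda+c$ with $Dc=0$, we have
$\omega_k(h,\lambda+c) = \sum_j\binom{k}{j}c^{k-j}\omega_j(h,\lambda)$,
and $\omega_0(h,\lambda)$ is the derivative of a logarithm of $1-h$.

We need two classical facts.  The first is the Newton--Puiseux theorem
(\cite{Serre}, Chapter IV, Proposition 8): {\em if $F$ is an
algebraically closed field of characteristic $0$, then so is
$\bigcup_{r\geq 1}F((t^{1/r}))$.}  The second is a polynomial version
of Ostrowski's theorem on primitives \cite{Ost}, which we prove.

\begin{lemma}\label{adjoin}
Let $R$ be a differential ring whose constants form a field $C$, and
let $W\subset R$ be any subset.  There is a polynomial ring
$B = R[y_j: j\in J]$, with $D$ extended so that $Dy_j\in W$, such that
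the constants of $B$ are $C$ and
$$
R\cap DB = DR + {\rm span}_C\,W.
$$
\end{lemma}
\begin{proof}
Choose $w_j\in W$ whose classes form a basis of the $C$-span of $W$ in
$R/DR$, and put $Dy_j = w_j$.  Let $V = R+\sum_j Cy_j$.  By the choice
of the $w_j$ we have $DV = DR+{\rm span}_C\,W$, and every constant in
$V$ lies in $C$.  So it suffices to show that $g\in B$ and $Dg\in R$
imply $g\in V$.  We use induction on the degree of $g$, the case
$g\in R$ being trivial.  The partial derivative
$\partial_j = \partial/\partial y_j$ commutes with $D$, as one checks on
$R$ and on the variables.  So $\partial_jg$ is a constant of lower
degree.  By induction it lies in $V$, hence in $C$.  As this holds for
all $j$, we have $g\in V$.
\end{proof}

\section{Main results}

The following theorem handles one step of a tower.  It is proved in
Sections \ref{sec-series} and \ref{sec-step}.

\begin{theorem}\label{step}
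Let $F$ be an algebraically closed differential field and let
$A\supset F$ have polylogarithms of $F$.  Let $K$ be a differential
field extension of $F$ which is algebraic over $F(\theta)$, where
$D\theta/\theta$ or $D\theta$ belongs to $F\cap DA$.  Then there are a
differential ring $S\supset A$ and a differential embedding of $K$ in
$S$ over $F$ such that $S$ has polylogarithms of $K$ and
$$
A\cap DS = DA.
$$
\end{theorem}

It implies the Liouville principle, whose case $m=1$ is the main
theorem of \cite{Heb} (Theorem 3.3 there).

\begin{theorem}\label{main}
Let $F$ be a differential field and suppose that $f\in F$ has an
integral in an $m$-polylogarithmic extension of $F$.  Then there are a
finite algebraic extension $M$ of $F$ and a differential field
$M(y_1,\dots,y_r)$, where the $y_j$ are logarithms of elements of $M$,
in which
\begin{equation}\label{form}
f = DE + \sum_i d_i\frac{D(1-h_i)}{1-h_i}\log(h_i)^{k_i}.
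\end{equation}
Here the sum is finite, $d_i\in M$ are constants, $h_i\in M-\{0,1\}$,
$1\leq k_i\leq m$, and both $E$ and the logarithms $\log(h_i)$ belong to
$M[y_1,\dots,y_r]$.
\end{theorem}
\begin{proof}
Let $f\in DL$ with $L = F(\theta_1,\dots,\theta_n)$ as in the
definition.  Let $K_i$ be the algebraic closure of $F_i$ inside a fixed
algebraic closure of $L$, and let $C$ be the field of constants of
$K_0$.

Apply Lemma \ref{adjoin} to $K_0$ and the set of all $Dh/h$ with
$h\in K_0-\{0\}$.  We get a polynomial ring $R$ over $K_0$, with
constants $C$, whose variables are logarithms of elements of $K_0$ and
in which every nonzero $h\in K_0$ has a logarithm.  Fix one and call it
$\log(h)$.  Apply the lemma again, to $R$ and
$$
W = \{\omega_k(h,\log(h)) : h\in K_0-\{0,1\},\ 1\leq k\leq m\}.
$$
We get a ring $A_0$ which has polylogarithms of $K_0$ and satisfies
$R\cap DA_0 = DR+{\rm span}_C\,W$.

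Suppose that $A_{i-1}\supset K_{i-1}$ has polylogarithms of $K_{i-1}$.
If $\theta_i$ is of the first kind, then $K_i = K_{i-1}$ and we put
$A_i = A_{i-1}$.  For the other three kinds $D\theta_i/\theta_i$ or
$D\theta_i$ lies in $K_{i-1}\cap DA_{i-1}$, and we take for $A_i$ the
ring $S$ of Theorem \ref{step}, identifying $K_i$ with its image.  In
all cases $A_i$ has polylogarithms of $K_i$ and
$A_{i-1}\cap DA_i = DA_{i-1}$.

Since $L\subset K_n\subset A_n$, we have $f\in DA_n$.  As $f\in A_0$,
it follows successively that $f$ lies in $DA_{n-1},\dots,DA_0$.  Hence
$f\in DR+{\rm span}_C\,W$, which is (\ref{form}).  This identity
involves finitely many variables of $R$ and finitely many elements of
$K_0$.  These elements, together with the arguments of the logarithms,
generate $M$ over $F$.
\end{proof}

\section{Extension by series}\label{sec-series}

Let $A$ be a differential ring containing a differential field $F$.  Put
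$$
S = \bigcup_{r\geq 1}A((t^{1/r})), \qquad
P = \bigcup_{r\geq 1}F((t^{1/r})),
$$
where each series has only finitely many terms with negative exponent.
Given $\mu\in F[t]$, we extend $D$ to $S$ by
\begin{equation}\label{der}
D\sum_q a_qt^q = \sum_q (Da_q)t^q + \mu\sum_q qa_qt^q.
\end{equation}
Thus $Dt = \mu t$, and $P$ is a differential subfield of $S$.

Call a series {\em small} if all its exponents are positive.  A small
series $x$ can be substituted in any $\phi\in A[[X]]$; for instance,
$\log(1+x)$ will mean the value of the usual power series.  Since $D$
never lowers exponents, we may differentiate term by term:
\begin{equation}\label{chain}
D(\phi(x)) = \phi^D(x) + \phi'(x)Dx.
\end{equation}
Here $\phi' = d\phi/dX$, and $\phi^D$ is obtained by applying $D$ to the
coefficients of $\phi$.

\begin{lemma}\label{series}
If $A$ has polylogarithms of $F$ and $t$ has a logarithm $\tau\in S$,
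then $S$ has polylogarithms of $P$.
\end{lemma}
\begin{proof}
Write a nonzero $h\in P$ as $at^q(1+x)$ with $a\in F-\{0\}$ and $x$
small.  Let $\alpha\in A$ be a logarithm of $a$, with $\alpha=0$ if
$a=1$.  Then
$$
\lambda = \alpha + q\tau + \log(1+x)
$$
is a logarithm of $h$.  Let $h\neq 1$ and $1\leq k\leq m$.  We show that
$\omega_k(h,\lambda)\in DS$.

If $q>0$, then $h$ is small and (\ref{li}) applies.

If $q<0$, then $1/h$ is small and (\ref{li}) applies to the last term of
$$
\omega_k(h,\lambda) = D\frac{\lambda^{k+1}}{k+1}
 + (-1)^k\omega_k(1/h,-\lambda).
$$

If $q=0$, then $h = a+z$ with $z = ax$ small, and we use the Taylor
expansion at $a$.  Put
$$
G = \frac{(\alpha+\log(1+X/a))^k}{a+X-1}.
$$
This is an element of $A[[X]]$: for $a\neq 1$ the denominator is a
unit, and for $a=1$ we have $G = \log(1+X)^k/X\in{\mathbb Q}[[X]]$.  In
both cases $\omega_k(h,\lambda) = G(z)Dh$.

We claim that $G^D = (Da)G'$.  For $a=1$ both sides vanish.  For
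$a\neq 1$ consider the derivation $\delta\phi = \phi^D-(Da)\phi'$ of
$A[[X]]$.  We have $\delta(a+X) = 0$ and
$\delta(\alpha+\log(1+X/a)) = \delta(a+X)/(a+X) = 0$, so $\delta G = 0$
as claimed.

Define $\phi\in A[[X]]$ by $\phi' = G$ and $\phi(0) = 0$.  Integrating
the claim with respect to $X$ gives $\phi^D = (Da)(G-G(0))$.  So by
(\ref{chain})
$$
D(\phi(z)) = G(z)(Da+Dz) - G(0)Da = \omega_k(h,\lambda) - G(0)Da.
$$
Finally, $G(0)Da$ is $0$ if $a=1$, and is $\omega_k(a,\alpha)\in DA$
otherwise.
\end{proof}

\section{Extension by exponential or primitive}\label{sec-step}

We now prove Theorem \ref{step}.

\medskip
\begin{proof}
If $\theta$ is algebraic over $F$, then $K=F$ and $S=A$ will do.  Let
$\theta$ be transcendental.  By assumption there are $\eta\in F$ and
$b\in A$ with $Db = \eta$ such that $D\theta = \eta\theta$ (exponential
case) or $D\theta = \eta$ (primitive case).  Form $S$ and $P$ as in
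Section \ref{sec-series}, with $\mu = -\eta$ in the first case and
$\mu = -\eta t$ in the second.  Then $\theta\mapsto t^{-1}$ defines a
differential embedding of $F(\theta)$ in $P$.  By the Newton--Puiseux
theorem it extends to $K$.  The extension commutes with $D$, because the
derivative of an algebraic element is determined by its minimal
equation.  From now on we write $\theta^q = t^{-q}$.

It suffices to find a logarithm of $t$ in $S$, and a map $\pi:S\to A$
which commutes with $D$ and is the identity on $A$.  Indeed, Lemma
\ref{series} then shows that $S$ has polylogarithms of $P$, hence of
$K$.  And if $s\in S$ and $Ds\in A$, then $Ds = \pi(Ds) = D\pi(s)\in DA$.

{\em Exponential case.}  The element $-b$ is a logarithm of $t$.  Let
$\pi(s)$ be the coefficient of $t^0$ in $s$.  Since $\mu\in F$, formula
(\ref{der}) shows that $\pi$ commutes with $D$.

{\em Primitive case.}  The unit $(1-bt)/t = \theta-b$ of $S$ is a
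constant, so $\log(1-bt)$ is a logarithm of $t$.  Let $\pi$ keep the
part of a series which is a polynomial in $\theta$ and evaluate it at
$b$:
$$
\pi\Big(\sum_q a_q\theta^q\Big) = \sum_{q\in{\mathbb N}}a_qb^q,
\qquad {\mathbb N} = \{0,1,2,\dots\}.
$$
Every series is a small series plus finitely many monomials, and both
$\pi D$ and $D\pi$ vanish on small series.  For a monomial we have
$$
D(a\theta^q) = (Da)\theta^q + qa\eta\,\theta^{q-1}.
$$
If $q\in{\mathbb N}$, then $\pi$ maps this to $D(ab^q)$, since
$Db=\eta$.  If $q\notin{\mathbb N}$, then also $q-1\notin{\mathbb N}$,
and $\pi$ maps both $a\theta^q$ and its derivative to $0$.  So $\pi$
commutes with $D$.
\end{proof}

\section{Further remarks}

The two descent theorems of \cite{Heb} (Theorems 3.1 and 3.2 there, for
$f\in F$) also follow.  Let $K$ be algebraic over $F(\theta)$ and let
$f\in F$ have an integral in an $m$-polylogarithmic extension of $K$.
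If $\theta$ is an exponential over $F$, then Theorem \ref{main} applies
directly.  If $\theta$ is an arbitrary primitive over $F$, we add
$D\theta$ to the set $W$ in its proof and obtain (\ref{form}) with one
more term $cD\theta$, where $c$ is a constant.  For $m>1$ this is the
extension asked for in the last section of \cite{Heb}.

Replacing $h$ by its leading coefficient at a place, with separate cases
for the values $0$, $1$ and $\infty$, is a step that also occurs in
\cite{Heb}.  There logarithms are adjoined so that no new constants
appear, and the remaining terms are controlled through all the zeros
and poles of the $h_i$ and $1-h_i$.  We use a single place over
$\theta=\infty$ and accept the new constant $\theta-b$.  It does no
harm, because $\pi$ takes us back to $A$.  Constants matter only in the
bottom ring $A_0$, where Lemma \ref{adjoin} controls them.

The $y_j$ constructed in the proof of Theorem \ref{main} are independent
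variables.  So in (\ref{form}) they may be replaced by any logarithms of
the same elements in any differential extension of $M$, for example by
logarithms which add no new constants.

Like \cite{Heb}, we give no bound on the extension $M$ and no method of
finding the $h_i$.  For transcendental towers and $m=1$, a criterion
stated inside $F$ itself is given in \cite{KaSri2}.

\end{document}
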